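\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\pd}{\partial}
\newtheorem{lemma}{Lemma}
\newtheorem{kor}{Corollary}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Partial regularity for gKP-II equations]{Partial regularity of large solutions to generalized Kadomtsev-Petviashvili-II equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd $l\ge3$ the equation
$$u_t+u_{xxx}+\pd_x^{-1}u_{yy}=(u^l)_x$$
is $L^2$-supercritical and has an indefinite energy. We show that real $L^2$-data of any size, decaying exponentially to the right, have global weak solutions, and that these eventually become smooth in every right half-plane. For $l=3$ they are smooth in the whole plane outside a set of times of Hausdorff dimension at most $\frac23$. The proof combines a relative form of Kato's smoothing inequality with bilinear Strichartz estimates in an iteration over shrinking half-planes.
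\end{abstract}

\maketitle

The local theory of Kenig and Ziesler \cite{KZ} and of Gr\"unrock \cite{G} for the Cauchy problem
\begin{equation}\label{CP}
u(0,x,y)=u_0(x,y),\quad (x,y)\in\R^2,
\end{equation}
for the generalized Kadomtsev-Petviashvili-II equation (gKP-II)
\begin{equation}\label{gKP}
u_t+u_{xxx}+\pd_x^{-1}u_{yy}=(u^l)_x
\end{equation}
reaches almost down to the scaling exponent $s_c=\frac32-\frac2{l-1}$. Here we ask what becomes of a large solution after this theory has ceased to apply. Throughout, $u$ is real and $l\ge3$ is odd.

For $l=2$ all $L^2$-solutions are global by Bourgain's theorem \cite{B}, and Chen \cite{C} recently proved that the localized ones scatter. For $l\ge3$ we have $s_c\ge\frac12$, while the only coercive conserved quantity is the $L^2$-norm. The results in the literature are either local in time \cite{U}, \cite{S}, \cite{IN}, \cite{KZ}, \cite{G} or restricted to small data \cite{HNS}. The large data problem is recorded as open by Klein and Saut \cite{KS}; see \cite{KP} for numerical work. (The modified KP-II equation solved globally in \cite{KM} is a different one, linked to KP-II by a Miura transform.)

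\quad

We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\R^2)$ and $L^\infty(\R^2)$. The Fourier variables are $(k,\eta)$, and $W(t)$ is the multiplier $e^{it\phi}$ with $\phi=k^3-\frac{\eta^2}{k}$. Implicit constants may depend on $l$. The data are taken from
$$\cH:=\{f \text{ real}:\ f,\,e^xf\in L^2(\R^2)\}.$$
Any other exponential rate of decay to the right reduces to this one by scaling. On $\cH$ we set $\pd_x^{-1}f:=-\int_x^\infty f\,dx'$, and for $-\infty\le a<\infty$
$$M_a(f):=\|e^xf\|_{L^2(\{x>a\})},\qquad E_a(f):=M_a(f)+M_a(f_x)+M_a(\pd_y\pd_x^{-1}f).$$
The index $a=-\infty$ is omitted. Young's inequality gives $M_a(\pd_x^{-1}f)\le M_a(f)$. The \emph{regular data} are the elements of
$$\cR:=\{\zeta_x:\ \zeta \text{ real},\ \zeta,\,e^x\zeta\in H^\infty(\R^2)\},$$
and for them we put $\|f\|_Y:=\|f_x\|+\|\pd_x^{-1}f_y\|$. A \emph{weight} is a function
$$\varphi(x)=e^{bx}\theta(\alpha(x-a)),\qquad \theta(x):=\frac1{1+e^{-x}},\qquad 0<b\le2,\ \alpha\ge0,\ a\in\R .$$

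Let $u:[0,\infty)\to\cH$ be weakly continuous, and let $v:=\pd_y\pd_x^{-1}u$. We call $u$ a \emph{suitable weak solution} if the following three conditions hold.
\begin{itemize}
\item $u_x,v\in L^2_{loc}$ and $u\in L^{l+1}_{loc}$.
\item $u_t+u_{xxx}+v_y=(u^l)_x$ in the sense of distributions.
\item There is a set $\cT\subset[0,\infty)$ of full measure, containing $0$, such that for all $s\in\cT$, $t>s$ and all weights $\varphi$
\begin{equation}\label{kato}
\Big[\int\varphi u^2\Big]_s^t+\int_s^t\!\!\int\varphi'\Big(3u_x^2+v^2+\frac{2l}{l+1}u^{l+1}\Big)\le\int_s^t\!\!\int\varphi'''u^2 .
\end{equation}
\end{itemize}
For smooth solutions \eqref{kato} holds with equality; this is Kato's smoothing identity. Taking $\varphi=\frac12e^{2x}$ we obtain, for $s\in\cT$,
\begin{equation}\label{basic}
M(u(t))\le e^{4(t-s)}M(u(s)),\qquad \int_s^tE(u)^2\,dt'\ls e^{8(t-s)}M(u(s))^2 .
\end{equation}
The class of suitable weak solutions is invariant under
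\begin{equation}\label{scal}
u\mapsto\lambda^{\frac2{l-1}}u(\lambda^3t,\lambda x+x_0,\lambda^2y),\qquad\lambda\ge1,\ x_0\in\R .
\end{equation}
Finally, $\Sigma(x_0)$ denotes the set of those $t_0>0$ for which there is no open interval $I\ni t_0$ such that $u$ is $C^\infty$ on $I\times\{x>x_0\}$. The elements of $\Sigma:=\bigcup_{x_0}\Sigma(x_0)$ are the \emph{singular times}. Our main result reads as follows.

\begin{theorem}\label{main}
Let $l\ge3$ be odd and $u_0\in\cH$. Then \eqref{CP}, \eqref{gKP} has a suitable weak solution on $[0,\infty)$, and every such solution $u$ has the following properties.
\begin{enumerate}[(i)]
\item If $u_0\in\cR$, then $u$ equals the classical solution as long as the latter exists.
\item There is a $T$ such that $u$ is $C^\infty$ in the region $\{t>T,\ x>-t^{\frac13}\}$, and $|u|\ls t^{-\frac2{3(l-1)}}$ there.
\item If $l=3$, then each $\Sigma(x_0)$ has upper box dimension at most $\frac23$. Hence $\Sigma$ has Hausdorff dimension at most $\frac23$, and $u$ is $C^\infty$ in a neighbourhood of $((0,\infty)\setminus\Sigma)\times\R^2$.
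\item If $l=3$ and $\beta<\frac23$, then $u$ is $C^\infty$ in $\{t>T_\beta,\ x>-t^\beta\}$ for some $T_\beta$.
\end{enumerate}
\end{theorem}

Neither smallness nor smoothness of $u_0$ is assumed. Part (ii) covers the powers $l\ge7$, for which even the energy space is supercritical. The number $\frac23$ is the one suggested by scaling: for $l=3$ a concentration at length scale $r$ lasts for a time $r^3$ and contributes $r^2$ to the integral in \eqref{basic}. We do not decide whether $\Sigma$ can be nonempty, so global well-posedness remains open, and we claim no uniqueness beyond a singular time. Even powers and the opposite sign are not covered, since for them the nonlinear term in \eqref{kato} is not positive.

Theorem \ref{main} is modelled on the results of Leray \cite{L} and Scheffer \cite{Sch} for the Navier-Stokes equations; see also \cite{CKN}, \cite{RS} and, for a general parabolic framework, \cite{A}. The role of viscosity is played by Kato's observation \cite{K} that exponential weights make KdV type equations dissipative. For KP-II this effect was used in \cite{F}, \cite{S}, \cite{BM}, \cite{M}, and our construction of weak solutions is the usual application of it. Gain and propagation of regularity for KP-II were proved by Levandosky \cite{Le} and by Isaza, Linares and Ponce \cite{ILP}, for solutions already known to lie in a well-posedness class. To our knowledge, (ii)--(iv) are the first regularity results for large solutions of \eqref{gKP} beyond their local time of existence.

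Leray's argument does not carry over directly. The dissipation in \eqref{kato} gives no control as $x\to-\infty$, so at no time is $u$ known to belong to a space where the local theory applies. We therefore compare $u$ with a classical solution by the relative entropy method \cite{D}, and correct that solution infinitely often, on shrinking time intervals and half-planes. The corrections are mollified, as in \cite{BS}. Each of them gains a power of the length of the interval, whereas the influence of the uncontrolled region on the left is smaller than any power. This gives the following two criteria.

\begin{theorem}\label{crit}
Let $u$ be a suitable weak solution and $s\in\cT$.
\begin{enumerate}[(a)]
\item There is a constant $c=c(l)\in(0,1)$ with the following property. If $0<\tau\le c$, $a\ge0$ and $f\in\cR$ satisfy
$$\tau\|f\|_{H^3}^{l-1}\le c,\qquad M(u(s))+M(f)\le\tau^{-1},\qquad M_a(u(s)-f)\le\tau^{14},$$
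then $u$ is $C^\infty$ on $(s+\frac\tau2,s+\tau)\times\{x>a+1\}$, and $|u|\ls1+\|f\|_{H^3}$ there.
\item Let $l=3$ and $0<\delta<\frac16$. There is a $\tau_0=\tau_0(\delta)>0$ such that, if $0<\tau\le\tau_0$ and
$$E(u(s))\le\tau^{-\frac16+\delta},$$
then $u$ is $C^\infty$ on $(s,s+\tau)\times\{x>3\}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{crit}]
Existence is Lemma \ref{exist} below, and (i) is Corollary \ref{ws}. For $\lambda\ge1$ let $U$ be the image of $u$ under \eqref{scal} with $x_0=-4\lambda$. Then
\begin{equation}\label{small}
M(U(0))=e^4\lambda^{-s_c}\|e^{x/\lambda}u_0\|\le e^4\lambda^{-s_c}\big(\|u_0\|+M(u_0)\big).
\end{equation}

(ii) For large $\lambda$, part (a) applies to $U$ with $s=0$, $a=0$, $f=0$ and $\tau=c$. So $u$ is smooth and $O(\lambda^{-\frac2{l-1}})$ on $(\frac c2\lambda^3,c\lambda^3)\times\{x>-3\lambda\}$. Given a large $t$, choose $\lambda^3=\frac{4t}{3c}$.

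(iii) By (ii), $\Sigma(x_0)$ is bounded. Let $t_0\in\Sigma(x_0)$ and $\tau\le\min(\tau_0,t_0)$. Part (b), applied to $u(t,x+x_0-3,y)$, shows that $e^{3-x_0}E(u(s))>\tau^{-\frac16+\delta}$ for almost every $s\in(t_0-\tau,t_0)$. Hence
$$\int_{t_0-\tau}^{t_0}E(u)^2\,ds\ge e^{2x_0-6}\,\tau^{\frac23+2\delta}.$$
By \eqref{basic}, a $\tau$-separated subset of $\Sigma(x_0)$ therefore has $O(\tau^{-\frac23-2\delta})$ elements. Now let $\delta\to0$, and note that $\Sigma=\bigcup_{n\in\N}\Sigma(-n)$.

(iv) We may assume $\beta>\frac13$. For large $t_0$ put $\lambda=t_0^\beta$ and $\tau=t_0\lambda^{-3}$. Then $\lambda^{-1}=\tau^{\frac\beta{3\beta-1}}$, and this exponent exceeds $\frac23$. By \eqref{basic} and \eqref{small} there is a time $s\in(0,\tau)$ in the set $\cT$ belonging to $U$ with $E(U(s))^2=O((\lambda\tau)^{-1})$. So (b) applies to $U$ for some $\delta=\delta(\beta)$, once $t_0$ is large. It shows that $u$ is smooth near $\{t_0\}\times\{x>-\lambda\}$.
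\end{proof}

\quad

We now collect what is needed from the literature. For free solutions we use the local smoothing estimate \cite[Lemma 3.2]{KZ}
\begin{equation}\label{ls}
\|\pd_xW(t)f\|_{L^\infty_xL^2_{yt}}\ls\|f\|,
\end{equation}
the Strichartz estimates \cite[Proposition 2.3]{S}
\begin{equation}\label{str}
\|W(t)f\|_{L^q_tL^p_{xy}}\ls_p\|f\|,\qquad\tfrac1q+\tfrac1p=\tfrac12,\quad2\le p<\infty,
\end{equation}
and the bilinear estimate \cite[Theorem 3.3]{H}, in the form in which it is used in \cite{G},
\begin{equation}\label{bil}
\|W(t)f\;W(t)g\|_{L^2([0,1]\times\R^2)}\ls\|D_x^{\frac12}f\|\,\|D_x^{-\frac12}g\| .
\end{equation}
We also use the classical theory \cite{U}, \cite{S}, \cite{IN}. Each $f\in\cR$ has a unique maximal solution $z\in C([0,T^*),H^\infty)$, which continues as long as its $H^3$-norm is bounded and satisfies
\begin{equation}\label{hs}
\frac d{dt}\|z\|_{H^\sigma}\ls_\sigma\|z\|_{H^3}^{l-1}\|z\|_{H^\sigma},\qquad\sigma\ge3 .
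\end{equation}

This solution stays in $\cR$. Indeed, $z=\zeta_x$ with
$$\zeta=W(t)\pd_x^{-1}f+\int_0^tW(t-t')z^l\,dt'\in C_tH^\infty .$$
The functions $\varphi_R=e^{2x}\theta(2(R-x))$ are bounded and increasing, and $|\varphi_R^{(j)}|\ls_j\varphi_R$. So Kato's computation and Gronwall's inequality bound $\sum_{|\mu|\le\sigma}\int\varphi_R(\pd^\mu z)^2$ on compact time intervals, uniformly in $R$. Thus $e^xz$, and with it $e^x\zeta$, is locally bounded in $H^\infty$.

We call such a $z$ a \emph{regular solution}. It satisfies \eqref{kato} with equality, and hence \eqref{basic}. A \emph{broken solution} is a function which is a regular solution on each of finitely many consecutive time intervals. Its \emph{jumps} are its initial value and the differences of the one-sided limits at the break points.

\begin{lemma}\label{exist}
Every $u_0\in\cH$ is the initial value of a suitable weak solution.
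\end{lemma}

\begin{proof}
For $0<b\le1$ let $L^2_b:=L^2(e^{2bx}dxdy)$. Conjugation by $e^{bx}$ turns $W(t)$ into the multiplier $e^{it\phi(k+ib,\eta)}$, and
$$\operatorname{Im}\phi(k+ib,\eta)=3bk^2+\frac{b\eta^2}{k^2+b^2}-b^3 .$$
So for $t\ge0$ the operator $W(t)$ acts on each $L^2_b$, consistently on intersections by the Paley-Wiener theorem, and $\pd_xW(t)$ has norm $O(t^{-\frac12})$ for $t\le1$. For $F\in L^2_tL^2_b$ let
$$u=W(t)u_0+\int_0^tW(t-t')F_x\,dt'.$$
By Plancherel's theorem $u\in C_tL^2_b$ and $u_x,v\in L^2_tL^2_b$, with continuous dependence on $(u_0,F)$. Integration by parts for smooth $(u_0,F)$ and a density argument give
\begin{equation}\label{linid}
\Big[\int\varphi u^2\Big]_s^t+\int_s^t\!\!\int\varphi_x(3u_x^2+v^2)=\int_s^t\!\!\int\varphi_{xxx}u^2+2\varphi_yuv-2(\varphi u)_xF
\end{equation}
for each smooth $\varphi(x,y)$ which is $O(e^{2bx})$ together with its derivatives.

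Define $F_n$ and $G_n$ by $F_n(0)=G_n(0)=0$ and
$$F_n'(\rho)=l\min(|\rho|,n)^{l-1},\qquad G_n'(\rho)=\rho F_n'(\rho).$$
Since $F_n$ is Lipschitz, the contraction principle yields a global solution $u^n$ of the integral equation with $F=F_n(u^n)$. It is continuous in $L^2_b\cap L^2_1$ for every $b$. In \eqref{linid} the last term becomes $-2\varphi_xG_n(u^n)$, and $G_n\gs|F_n|^{\frac{l+1}l}$.

Taking $\varphi=e^{2bx}$ and letting $b\to0$ gives $\|u^n(t)\|\le\|u_0\|$. Taking $\varphi=e^{2x}$ gives \eqref{basic} and a bound for $e^{2x}G_n(u^n)$ in $L^1([0,T]\times\R^2)$, uniformly in $n$. Since $2|\eta|\le\lb k\rb^2+\eta^2\lb k\rb^{-2}$, the sequence $u^n$ is bounded in $L^2_tH^{\frac12}_{loc}$. Moreover $u^n_t$ is bounded in $L_t^{\frac{l+1}l}H^{-3}_{loc}$. By the Aubin-Lions lemma a subsequence converges to some $u$ in $L^2_{loc}$, almost everywhere, and weakly in $\cH$ for every $t$. It follows that $F_n(u^n)\to u^l$ in $L^1_{loc}$, so $u$ solves the equation.

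The tails of $u^n$ in $L^2_b$ are small, uniformly in $n$ and $t\le T$. For $x<-R$ this follows from the $L^2$-bound. For $x>R$ use \eqref{linid} with $\varphi=e^{2x}\theta(x-R)$ and Gronwall's inequality. For $|y|>R$ do the same with $\varphi=e^{2x}\chi(y/R)$, where $\chi\ge0$ vanishes near $0$ and equals $1$ outside $[-1,1]$; the term containing $\varphi_y$ is then $O(R^{-1})$. Hence $u^n\to u$ in $L^2([0,T],L^2_b)$ for all $b$ and $T$. Along a further subsequence, $u^n(s)\to u(s)$ in all $L^2_b$ for almost every $s$. Now \eqref{kato} follows from weak lower semicontinuity and Fatou's lemma.
\end{proof}

The next lemma compares a weak with a regular solution. Its point is that on the left the difference is allowed to be much larger than on the right.

\begin{lemma}\label{stab}
Let $\tau>0$ be sufficiently small, $d=\tau^{\frac16}$, $a\ge0$ and $\gamma>0$. Let $u$ be a suitable weak solution, and let $z$ be a regular solution on an interval $I$ of length at most $\tau$ with left endpoint $s\in\cT$. Assume that $w=u-z$ satisfies
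\begin{equation}\label{init}
M_a(w(s))\le\gamma,\qquad M(w(s))\le\gamma\exp\big(\tfrac12\tau^{-\frac16}\big),
\end{equation}
and that one of the following conditions holds:
\begin{enumerate}[(A)]
\item $\tau\sup_I\|z\|_{H^3}^{l-1}\le1$;
\item $l=3$, and
$$\int_I\|z\|_\infty\|z_x\|_\infty\le1,\qquad\int_I\|z_x\|_\infty^2\le\tau^{-\frac13},\qquad\gamma^4\int_I\|z_x\|_\infty^4\le\tau^3 .$$
\end{enumerate}
Then
$$\sup_IM_{a+d}(w)^2+\int_IE_{a+d}(w)^2\,dt\ls\gamma^2 .$$
\end{lemma}

\begin{proof}
Let $\varphi$ be a weight with $b=2$. By \eqref{kato} all terms are integrable when the equation for $u$ is tested with $\varphi z$. Using $v_x=u_y$ we get
$$\Big[\int\varphi uz\Big]_s^t+\int_s^t\!\!\int\varphi'(3u_xz_x+v\,\pd_x^{-1}z_y)=\int_s^t\!\!\int\varphi'''uz-(\varphi z)_xu^l+\varphi u(z^l)_x .$$
We subtract twice this identity from the sum of \eqref{kato} for $u$ and for $z$, and use $\int\varphi z^lz_x=-\frac1{l+1}\int\varphi'z^{l+1}$. With $\omega:=\pd_y\pd_x^{-1}w$ the result is
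\begin{multline}\label{rel}
\Big[\int\varphi w^2\Big]_s^t+\int_s^t\!\!\int\varphi'(3w_x^2+\omega^2+2Q)\\
\le\int_s^t\!\!\int\varphi'''w^2+2\varphi z_x(u^l-z^l-lz^{l-1}w),
\end{multline}
where, because $l$ is odd,
$$Q=\frac l{l+1}u^{l+1}-zu^l+\frac1{l+1}z^{l+1}=lw^2\int_0^1\rho(z+\rho w)^{l-1}d\rho\gs w^{l+1}.$$

Now take $\alpha=\tau^{-\frac13}$ and $\varphi=e^{2x}\theta(\alpha(x-a-d))$. Then $2\varphi\le\varphi'\ls\alpha\varphi$ and $|\varphi'''|\ls\alpha^3\varphi$ everywhere. Furthermore
$$\varphi\ge\tfrac12e^{2x}\quad(x\ge a+d),\qquad\varphi'\ge\tfrac\alpha2\varphi\quad(x\le a+d),\qquad\varphi\le e^{2x-\alpha d}\quad(x\le a).$$
Put $m(t)=\int\varphi w^2$ and $D(t)=\int\varphi(w_x^2+\omega^2)$. Since $\alpha d=\tau^{-\frac16}$, assumption \eqref{init} gives $m(s)\le2\gamma^2$. It suffices to show that $\sup_Im+\int_ID\ls\gamma^2$.

In case (A) let $B=\sup_I\|z\|_{H^3}$. By Young's inequality
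\begin{equation}\label{young}
|z_x(u^l-z^l-lz^{l-1}w)|\le C(B^{l-1}w^2+B|w|^l)\le Q+C'B^{l-1}w^2 .
\end{equation}
Since $(\alpha^3+B^{l-1})\tau\le2$, Gronwall's inequality finishes this case.

In case (B) the last integrand in \eqref{rel} is $6\varphi zz_xw^2+2\varphi z_xw^3$. For $x\le a+d$ we have
$$2\varphi|z_x||w|^3\le\varphi'Q+C\alpha^{-1}\|z_x\|_\infty^2\varphi w^2 .$$
For $x\ge a+d$ we have $\varphi\ge\frac12$, so the integral of the same term over this region is $\ls\|z_x\|_\infty\|F\|_{L^3}^3$ with $F=\sqrt\varphi\,w$. We use
$$\|F\|_{L^3}^2\ls\|F\|\big(\|\lb D_x\rb F\|+\|\lb D_x\rb^{-1}F_y\|\big).$$
This follows from the Hausdorff-Young inequality and a dyadic decomposition, since the set $\{\lb k\rb+|\eta|\lb k\rb^{-1}\le R\}$ has measure $O(R^3)$. As $F_y=(\sqrt\varphi\,\omega)_x-(\sqrt\varphi)'\omega$, the bracket is $\ls\alpha(m+D)^{\frac12}$. Therefore
$$C\|z_x\|_\infty\|F\|_{L^3}^3\le m+D+C'\alpha^6\|z_x\|_\infty^4m^3 .$$
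Altogether
$$m(t)+\int_s^tD\le2\gamma^2+C\int_s^t\big(\Gamma+\tau^{-2}\|z_x\|_\infty^4m^2\big)m,$$
where $\Gamma=\alpha^3+\|z\|_\infty\|z_x\|_\infty+\alpha^{-1}\|z_x\|_\infty^2$. By (B) we have $\int_I\Gamma\le3$ and $\tau^{-2}\gamma^4\int_I\|z_x\|_\infty^4\le\tau$. The right-hand side is continuous in $t$ and dominates $m$. For small $\tau$, Gronwall's inequality and a continuity argument show that it stays $\ls\gamma^2$.
\end{proof}

Using \eqref{rel} with $\varphi=\frac12e^{2x}$, together with \eqref{young}, we obtain:

\begin{kor}\label{ws}
A suitable weak solution and a regular solution with the same initial value agree as long as the latter exists.
\end{kor}

The corrections of the comparison solution are supplied by the following lemma.

\begin{lemma}\label{approx}
Let $a\ge0$, $0<\kappa,d\le1$, and let $w\in\cH$ satisfy $\Gamma:=d^{-2}E_a(w)<\infty$. Then there is an $h\in\cR$ with
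\begin{gather*}
M_{a+d}(w-h)\ls\kappa\Gamma,\\
M(h)+\|h\|_Y+\kappa^4\|\pd_x^5h\|\ls\Gamma,\qquad\|h\|_{H^\sigma}\ls_\sigma\kappa^{-2\sigma}\Gamma .
\end{gather*}
\end{lemma}

\begin{proof}
Choose $\chi(x)$ with $\chi=0$ for $x\le a$, $\chi=1$ for $x\ge a+d$ and $|\chi^{(j)}|\ls_jd^{-j}$. Put $p=\chi\pd_x^{-1}w$. Then $M(p)+M(p_x)+M(p_{xx})+M(p_y)\ls\Gamma$. The same bound holds for the unweighted norms, because $p$ is supported in $\{x\ge0\}$.

Let $J_1$ and $J_2$ be compactly supported mollifiers, in $x$ at scale $\kappa$ and in $y$ at scale $\kappa^2$. Set $h=J_1J_2p_x$. The upper bounds for $h$ are immediate. Finally $w=p_x$ for $x>a+d$, and
\begin{align*}
M(p_x-h)&\le M((1-J_1)p_x)+M((1-J_2)\pd_xJ_1p)\\
&\ls\kappa M(p_{xx})+\kappa^2\kappa^{-1}M(p_y).\qedhere
\end{align*}
\end{proof}

These lemmas suffice for part (a) of Theorem \ref{crit}. For part (b) we need regular solutions of the cubic equation on the time scale predicted by their $Y$-norm, however large a power of $\tau^{-1}$ their higher norms may be.

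\begin{lemma}\label{energy}
Let $l=3$, and let $z$ be a broken solution with jumps $h_i$ on an interval $I$ of length at most $1$. Assume $\int_I\|z\|_\infty\|z_x\|_\infty\le1$. Then on $I$
$$\|\pd_x^jz\|\ls_j\sum_i\|\pd_x^jh_i\|,\qquad\|z\|_Y\ls\sum_i\|h_i\|_Y,$$
and for each $\sigma$ there is an $n=n(\sigma)$ with
$$\|z\|_{H^\sigma}\ls_\sigma\Big(1+\sum_i\|h_i\|_{H^n}\Big)^n .$$
The constants do not depend on the number of jumps.
\end{lemma}

\begin{proof}
The one-dimensional Moser inequalities, applied for fixed $y$, give
$$\frac d{dt}\|\pd_x^jz\|\ls_j\|z\|_\infty\|z_x\|_\infty\|\pd_x^jz\|$$
between the break points. The function $v=\pd_x^{-1}z_y$ solves the linear equation with right-hand side $3z^2v_x$, so $\frac d{dt}\|v\|^2=-6\int zz_xv^2$. This proves the first two claims.

Call a quantity \emph{tame} if it has a bound of the form stated in the last claim. Let $\mu\ge1$, and suppose that $\|\pd_x^j\pd_y^{\mu'}z\|$ is tame for all $j$ and all $\mu'<\mu$. Put $g=\pd_y^\mu z$ and $G=1+\sup_I\|g\|$. Apply the inequality
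$$\|\pd_x^jq\|_\infty\ls_j\|\lb D_x\rb^{4j+4}q\|^{\frac14}\|\lb D_y\rb q\|^{\frac34}$$
to $q=\pd_y^{\mu'}z$. It shows that $\|\pd_x^j\pd_y^{\mu'}z\|_\infty$ is tame for $\mu'\le\mu-2$, and is at most a tame multiple of $G^{\frac34}$ for $\mu'=\mu-1$.

Now $g$ solves the linear equation with right-hand side $\pd_x(3z^2g+R)$. Here $R=0$ if $\mu=1$. Otherwise $R$ is a sum of products of three $y$-derivatives of $z$ of order less than $\mu$, of which at most two have order $\mu-1$. Placing a factor of highest order in $L^2$, we see that each $\|\pd_x^jR\|$ is at most a tame multiple of $G^{\frac34}$. From
$$\frac d{dt}\|g\|\le3\|z\|_\infty\|z_x\|_\infty\|g\|+\|\pd_xR\|$$
it follows that $G$ is tame. In particular all $\|\pd_x^jz\|_\infty$ and $\|\pd_x^jR\|$ are tame. Hence
$$\frac d{dt}\|\pd_x^jg\|\ls_j\|z\|_\infty\|z_x\|_\infty\|\pd_x^jg\|+(\text{tame})\cdot\Big(1+\sum_{j'<j}\|\pd_x^{j'}g\|\Big),$$
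and induction on $j$ completes the step from $\mu-1$ to $\mu$.
\end{proof}

\begin{lemma}\label{sharp}
Let $l=3$, and let $\delta>0$ and numbers $\nu_\sigma$, $\sigma\in\N$, be given. For sufficiently small $\tau$ the following holds. If $f\in\cR$ satisfies
$$\|f\|_Y\le\tau^{-\frac16+\delta},\qquad\|f\|_{H^\sigma}\le\tau^{-\nu_\sigma}\quad(\sigma\in\N),$$
then the regular solution $z$ with $z(0)=f$ exists on $[0,\tau]$, and
$$\int_0^\tau\|z\|_\infty\|z_x\|_\infty\le\tau^\delta,\qquad\int_0^\tau\|z_x\|_\infty^2\le\tau^{-\frac13}.$$
\end{lemma}

\begin{proof}
As in \cite{G}, the derivative in the nonlinearity is recovered by two bilinear estimates. Logarithmic losses are harmless here, so an elementary version of the $U^2$-$V^2$ technique of \cite{HHK} is enough.

1. Replace $z$ by $rz(r^3t,rx,r^2y)$ with $r=\tau^{\frac13}$, and put $\e=\tau^\delta$, $L=\log\frac1\e$. Then $\|f\|_Y\le\e$. Let $T\le1$ be such that $z$ exists on $[0,T]$ and $\int_0^T\|z\|_\infty\|z_x\|_\infty\le1$. By Lemma \ref{energy}, each Sobolev norm of $z(t)$ is at most $\e^{-C}$. In this proof constants may depend on $\delta$, on the $\nu_\sigma$ and on the order of the norm. We show that
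\begin{equation}\label{goal}
\|z\|_{L^2_TL^\infty_{xy}}+\|z_x\|_{L^2_TL^\infty_{xy}}\le\e^{\frac12}.
\end{equation}
A continuity argument then allows $T=1$, and scaling back gives the lemma.

2. Let $f_0$ be the part of $f$ with frequencies $|\eta|\le|k|\le1$. Since
$$\int(k^2+\eta^2k^{-2})^{-1}d\eta=\pi,$$
we have $\|f_0\|_\infty+\|\pd_xf_0\|_\infty\ls\e$. Moreover $\int|\eta||\widehat{f_0}|^2\ls\e^2$ and $\|f_0\|\le\e^{-C}$. Splitting the following integral at $|\eta|=\e^{2C+2}$, we find
$$\|f_0\|_{L^2_xL^\infty_y}\ls\int_{-1}^1\|\widehat{f_0}(\cdot,\eta)\|_{L^2_k}\,d\eta\ls\e L .$$
The function $g=z-f_0$ satisfies $\|g(0)\|+\|g_x(0)\|\ls\e$. It solves the linear equation with right-hand side
$$F+\pd_x(z^3-f_0^3),\qquad F:=\pd_x(f_0^3)-\pd_x^3f_0-\pd_x^{-1}\pd_y^2f_0 .$$
Here $\|F\|\ls\e$, and $\widehat F$ is supported in $\{|k|\le3\}$. In particular $W(-t)g(t)$ is Lipschitz in $H^3$ with constant $\e^{-C}$.

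3. Let $P_N$, $N=1,2,4,\dots$, be Littlewood-Paley projections in $x$, with $P_1$ covering the low frequencies. An \emph{$N$-atom} is a function
$$\psi=\sum_i1_{I_i}(t)W(t)\psi_i,\qquad\sum_i\|\psi_i\|^2\le1,$$
where the $I_i\subset[0,T]$ are disjoint intervals and $\widehat{\psi_i}$ is supported where the symbol of $P_N$ is. For an $N$-atom $\psi$ and an $N'$-atom $\psi'$ we have
\begin{equation}\label{atoms}
\|\psi\psi'\|_{L^2_{xyt}}\ls\Big(\frac{N'}N\Big)^{\frac12},\qquad\|f_0\psi\|_{L^2_{xyt}}\ls\frac{\e L}{N^{\frac12}},\qquad\|\psi\|_{L^q_tL^p_{xy}}\ls_p1,
\end{equation}
with $p,q$ as in \eqref{str}. For $N\ge2$ the first two bounds follow from \eqref{bil} and \eqref{ls} by summing squares over the intervals. For $N=1$ use instead \eqref{str} with $p=4$, and $\|f_0\|_\infty\ls\e$. The third bound follows from \eqref{str}, since $q\ge2$.

For a function $h$ on $[0,T]$ put
$$\|h\|_V:=\|h(0)\|+\sup\Big(\sum_i\|W(-t_{i+1})h(t_{i+1})-W(-t_i)h(t_i)\|^2\Big)^{\frac12},$$
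where the supremum is taken over all partitions. Let $K$ be a large power of $\e^{-1}$, and let
$$X(T):=\max_{N\le K}N\|P_Ng\|_V .$$
This is a continuous function of $T$, and $X(0)\ls\e$.

Let $g^{(j)}$ arise from $g$ by freezing $W(-t)g(t)$ at the left endpoints of the partition of $[0,T]$ into $2^j$ equal intervals. Then $P_Ng^{(0)}$ and $P_N(g^{(j)}-g^{(j-1)})$ are $N$-atoms multiplied by $X/N$. We take $j$ up to a large multiple of $L$. By the Sobolev and Lipschitz bounds above we obtain
$$z=\tilde z+\varrho,\qquad\tilde z=f_0+\sum_{N\le K}g_N,$$
where each $g_N$ is $X/N$ times a sum of $O(L)$ $N$-atoms, and $\|\varrho\|_{L^\infty_TH^3}$ is as small a power of $\e$ as we please. We arrange that
$$\|\varrho\|_{L^\infty_TH^3}+\|z^3-\tilde z^3\|_{L^\infty_TH^2}\le\e .$$

4. Put $z_N=f_0+\sum_{N'\le N}g_{N'}$ and $z_{1/2}=f_0$. By \eqref{atoms}, every $N$-atom $\psi$ satisfies
\begin{equation}\label{key}
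\|z_{N'}\psi\|_{L^2_{xyt}}\ls L(\e+X)N^{-\frac12}\qquad\text{for all }N'.
\end{equation}
By Duhamel's formula and duality,
$$N\|P_Ng\|_V\ls\e+N^2\sup_\psi\Big|\int_0^T\!\!\int(\tilde z^3-f_0^3)\psi\Big|,$$
where $\psi$ runs through the $N$-atoms. We write
$$\tilde z^3-f_0^3=\sum_{N_1\le K}g_{N_1}\big(z_{N_1}^2+z_{N_1}z_{N_1/2}+z_{N_1/2}^2\big).$$
Only the terms with $N_1\gs N$ contribute to the integral. In each of them we pair one factor $z$ with $g_{N_1}$ and the other with $\psi$, and apply \eqref{key} twice. So the integral is at most a constant times
$$\sum_{N_1\gs N}\frac{LX}{N_1}\cdot\frac{L^2(\e+X)^2}{N_1^{\frac12}N^{\frac12}}\ls N^{-2}L^3X(\e+X)^2 .$$
Thus $X\ls\e+L^3X(\e+X)^2$, and $X\ls\e$ by continuity in $T$.

The third bound in \eqref{atoms} now shows that $\tilde z-f_0$ and its $x$-derivative are $O(\e L^2)$ in $L^q_TL^p_{xy}$. Both are at most $\e^{-C}$ in $L^\infty_TH^2$, with $C$ independent of $p$. The inequality
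$$\|h\|_\infty\ls_p\|h\|_{L^p}^{\frac p{p+2}}\|h\|_{H^2}^{\frac2{p+2}},$$
with $p$ large but fixed, gives \eqref{goal}.
\end{proof}

We can now prove the regularity criteria.

\begin{proof}[Proof of Theorem \ref{crit}]\hfill

1. For part (a), fix $t_0\in(s+\frac\tau2,s+\tau)$ and put $B=1+\|f\|_{H^3}$. Starting from $a_0=a$ and $\gamma_0=\tau^{14}$, define
$$\tau_j=4^{-j}\tau,\qquad d_j=\tau_j^{\frac16},\qquad a_{j+1}=a_j+2d_j,\qquad\gamma_{j+1}=\tau_j\gamma_j .$$
If $c$ is small, then $a_j\le a+1$ and $\tau_j^{14+j}\le\gamma_j\le\tau_j^{14}$. As $j\le\log\frac1{\tau_j}$, we then also have
\begin{equation}\label{room}
\gamma_j\exp\big(\tfrac12\tau_j^{-\frac16}\big)\ge\tau_j^{-2}.
\end{equation}
Moreover $\sum_j\tau_j^{-n}\gamma_j<\infty$ for every $n$.

We construct times $s_j\in\cT$ with $\frac12\tau_j\le t_0-s_j\le\tau_j$, and regular solutions $z_j$ on $[s_j,t_0]$, such that $s_0=s$, $z_0(s)=f$ and
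\begin{equation}\label{ind1}
M_{a_j}(u(s_j)-z_j(s_j))\le\gamma_j .
\end{equation}
The corrections $h_j:=z_{j+1}(s_{j+1})-z_j(s_{j+1})$ will satisfy
\begin{equation}\label{ind2}
M(h_j)\ls\tau_j^{-1}\gamma_j,\qquad\|h_j\|_{H^\sigma}\ls_\sigma\tau_j^{-4\sigma-1}\gamma_j .
\end{equation}

2. Suppose that $s_j$ and $z_j(s_j)$ have been found. By \eqref{ind2} and $\gamma_i\le\tau_i^{14}$,
$$\sum_{i<j}\big(M(h_i)+\|h_i\|_{H^3}\big)\le1 .$$
We apply \eqref{hs} and \eqref{basic} to the broken solution composed of $z_0,\dots,z_j$. Since $\tau B^{l-1}\ls c$, the solution $z_j$ exists up to $t_0$, with
\begin{equation}\label{unif}
\|z_j\|_{H^3}\le2B,\qquad\|z_j\|_{H^\sigma}\ls_\sigma\|f\|_{H^\sigma}+\sum_{i<j}\|h_i\|_{H^\sigma},\qquad M(z_j)\ls\tau^{-1}.
\end{equation}
Also $M(u)\ls\tau^{-1}$ on $[s,t_0]$. By \eqref{room} and \eqref{ind1}, case (A) of Lemma \ref{stab} applies to $w=u-z_j$ with the parameters $\tau_j$, $a_j$, $\gamma_j$. It gives
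\begin{equation}\label{conv}
M_{a+1}(u(t_0)-z_j(t_0))\ls\gamma_j ,
\end{equation}
and a time $s_{j+1}\in\cT\cap[t_0-\frac14\tau_j,t_0-\frac18\tau_j]$ with
$$E_{a_j+d_j}(w(s_{j+1}))\ls\tau_j^{-\frac12}\gamma_j .$$
Let $h_j$ be the approximation of $w(s_{j+1})$ from Lemma \ref{approx}, with $a_j+d_j$ in place of $a$, $d=d_j$ and $\kappa=\tau_j^2$. There $\Gamma\ls\tau_j^{-\frac56}\gamma_j$, so \eqref{ind2} holds. Furthermore
$$M_{a_{j+1}}(w(s_{j+1})-h_j)\le C\tau_j^{\frac76}\gamma_j\le\gamma_{j+1},$$
which is \eqref{ind1} for $j+1$.

3. By \eqref{ind2} and \eqref{unif}, the sequence $z_j(t_0)$ is bounded in every $H^\sigma$, uniformly in $t_0$. By \eqref{conv}, $u(t_0)$ obeys the same bounds on $\Omega=\{x>a+1\}$. In particular $|u|\ls B$ there.

Interpolating with the bound for $M(u)$ on strips of unit width, we see that $e^{\frac x2}u(t_0)$ is bounded in every $H^\sigma(\Omega)$. The functions $h$ with $e^{\frac x2}h\in H^\infty(\Omega)$ form an algebra on which $\pd_x$, $\pd_y$ and $\pd_x^{-1}$ act continuously. So the equation yields the same kind of bound for all time derivatives of $u$. This proves (a).

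4. For part (b) we carry out finitely many corrections at a fixed scale, until (a) becomes applicable. Put
$$A=\tau^{-\frac16+\delta},\qquad\kappa=\tau^8,\qquad d=\tau^{\frac16},\qquad\gamma_j=\tau^{7j+7},\qquad a_j=1+2jd .$$
We shall meet broken solutions $z$ whose jumps satisfy
\begin{equation}\label{jumps}
\sum_i\big(M(h_i)+\|h_i\|_Y+\kappa^4\|\pd_x^5h_i\|\big)\ls A,\qquad\sum_i\|h_i\|_{H^\sigma}\ls_\sigma\kappa^{-2\sigma}A,
\end{equation}
with constants twice those of Lemma \ref{approx}. As long as $\int\|z\|_\infty\|z_x\|_\infty\le1$, Lemma \ref{energy} and \eqref{basic} give
\begin{equation}\label{cons}
M(z)+\|z\|_Y+\kappa^4\|\pd_x^5z\|\ls A,\qquad\|z\|_{H^\sigma}\le\tau^{-\nu_\sigma}
\end{equation}
for $\tau\le\frac12$. The positive integers $\nu_\sigma$ are absolute; in particular they do not depend on the number of jumps. We fix $J=4\nu_3+2$ and take $\tau$ small, depending on $\delta$.

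The Cauchy-Schwarz inequality in Fourier space and
$$\iint\frac{k^2\,d\eta\,dk}{k^2\lb\kappa k\rb^8+\eta^2k^{-2}}=\pi\int\frac{k^2\,dk}{\lb\kappa k\rb^4}\ls\kappa^{-3}$$
show that \eqref{cons} implies
\begin{equation}\label{sup}
\|z_x\|_\infty\ls\kappa^{-\frac32}A .
\end{equation}

5. Let $s_0=s$. Let $z_0(s_0)=h_0$ be the approximation of $u(s)$ from Lemma \ref{approx}, with the present $\kappa$ but with $a=0$ and $d=1$. Then $M_{a_0}(u(s_0)-z_0(s_0))\le\gamma_0$.

Suppose that, for some $j\le J$, we have a broken solution made of pieces $z_i$ starting at times $s_i\in\cT$, $i\le j$, with the following properties: $s_j\le s+\frac{j\tau}{2J}$, the jumps satisfy \eqref{jumps}, $\int\|z\|_\infty\|z_x\|_\infty\le j\tau^{\frac\delta2}$ up to the time $s_j$, and
$$M_{a_j}(u(s_j)-z_j(s_j))\le\gamma_j .$$
By \eqref{cons}, Lemma \ref{sharp} applies to $z_j(s_j)$ with $\frac\delta2$ in place of $\delta$. So $z_j$ exists on $I=[s_j,s+\tau]$, and
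$$\int_I\|z_j\|_\infty\|\pd_xz_j\|_\infty\le\tau^{\frac\delta2},\qquad\int_I\|\pd_xz_j\|_\infty^2\le\tau^{-\frac13}.$$
Therefore \eqref{cons} and \eqref{sup} persist on $I$, and
$$\gamma_j^4\int_I\|\pd_xz_j\|_\infty^4\ls\tau^{28}\kappa^{-3}A^2\tau^{-\frac13}\le\tau^{\frac{10}3}.$$
Also $M(u-z_j)\ls A$, so \eqref{init} holds for small $\tau$. Thus case (B) of Lemma \ref{stab} applies to $w=u-z_j$, and gives
\begin{equation}\label{close}
\sup_IM_{a_j+d}(w)^2+\int_IE_{a_j+d}(w)^2\,dt\ls\gamma_j^2 .
\end{equation}

If $j<J$, choose $s_{j+1}\in\cT\cap(s_j,s_j+\frac\tau{2J})$ with $E_{a_j+d}(w(s_{j+1}))\ls\tau^{-\frac12}\gamma_j$. Let $h_{j+1}$ be the approximation of $w(s_{j+1})$ from Lemma \ref{approx}, with $a_j+d$ in place of $a$, and set $z_{j+1}(s_{j+1})=z_j(s_{j+1})+h_{j+1}$. This time $\Gamma\ls\tau^{-\frac56}\gamma_j\le\tau^6$, so \eqref{jumps} remains valid. The new error is at most $C\kappa\tau^{-\frac56}\gamma_j\le\gamma_{j+1}$. This completes the induction.

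6. For small $\tau$ we have $a_J+d\le2$. So \eqref{close} with $j=J$ and \eqref{cons} show that, for all $s'\in[s+\frac\tau2,s+\tau]$,
\begin{gather*}
M_2(u(s')-z_J(s'))\ls\tau^{28\nu_3+21},\\
\|z_J(s')\|_{H^3}\le\tau^{-\nu_3},\qquad M(u(s'))+M(z_J(s'))\ls A .
\end{gather*}
If $s'\in\cT$, the hypotheses of part (a) therefore hold at the time $s'$, with $a=2$, $f=z_J(s')$ and $\tau'=\tau^{2\nu_3+1}$ in place of $\tau$. So $u$ is smooth on $(s'+\frac{\tau'}2,s'+\tau')\times\{x>3\}$. These sets cover $(s+\frac34\tau,s+\tau)\times\{x>3\}$. Finally, the hypothesis of (b) remains true when $\tau$ is decreased. Hence $u$ is smooth on all of $(s,s+\tau)\times\{x>3\}$.
\end{proof}

\end{document}
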